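\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Iscr}{\mathcal{I}}
\newcommand{\Kscr}{\mathcal{K}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Nscr}{\mathcal{N}}
\newcommand{\Qscr}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\qfr}{\mathfrak{q}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\PrL}{\mathrm{Pr}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\End}{\mathrm{End}}
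\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\Map}{\mathbf{Map}}
\newcommand{\ShCat}{\mathbf{Cat}}
\newcommand{\ShFilt}{\mathbf{Filt}}
\newcommand{\ShSod}{\mathbf{Sod}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\we}{\simeq}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{The descent morphisms for semiorthogonal decompositions}
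\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the ring maps along which linear categories equipped with a semiorthogonal decomposition satisfy descent. For categories with a generator the answer, over any commutative ring, is the class of weakly descendable maps. This class contains all faithfully flat maps and all $h$-covers of noetherian rings. For arbitrary categories over a noetherian ring there is exactly one further condition, on odd-degree Andr\'e--Quillen homology at the points of characteristic zero. These results extend the fppf descent theorem of Antieau and Elmanto.

\paragraph{Key Words.} Semiorthogonal decompositions, compact generators, $h$-descent, and the cotangent complex.

\paragraph{Mathematics Subject Classification 2020.} 13D03, 14A30, 14F08, 18G80.
\end{abstract}

\section{Introduction}

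A family of derived categories is often easiest to construct, and to decompose, after a change of base. Antieau and Elmanto~\cite[Theorems~1.3 and~1.4]{ae} showed that one can always return from an fppf cover. More precisely, let $\ShCat$ be the prestack of small idempotent complete linear stable $\infty$-categories. For a poset $P$, let $\ShFilt_P$ and $\ShSod_P$ be the prestacks of such categories equipped with a $P$-shaped filtration or semiorthogonal decomposition. Their theorem is that $\ShFilt_P$ and $\ShSod_P$ are fppf stacks. The ambient category is part of the data being glued.

Many useful changes of base are not fppf: completions, normalizations, blowups, alterations, and passage to the reduced subscheme. Say that a prestack $\mathbf{F}$ {\bf descends along} a ring map $R\to R'$ if
$$\mathbf{F}(R)\longrightarrow\lim_\Delta\mathbf{F}(R^\bullet),\qquad R^\bullet=(R')^{\otimes_R\bullet+1},$$
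is an equivalence, the tensor products being derived.

\begin{question}[Arbitrary categories]\label{q:all}
Along which maps $R\to R'$ does $\ShSod_P$ descend?
\end{question}

Most categories in geometry have a {\bf generator}, an object contained in no proper thick subcategory. This is so for $\Perf(X)$ when $X$ is a qcqs scheme~\cite{bvdb}, and hence for its admissible subcategories. A superscript $\gen$ will denote the full subprestack on which the category, or each step of the filtration, has a generator.

\begin{question}[Categories with a generator]\label{q:gen}
Along which maps does $\ShSod_P^\gen$ descend?
\end{question}

We begin with the second question. Let $I$ be the fiber of $R\to R'$. Call $R\to R'$ {\bf weakly descendable} if there is an $n\geq1$ such that $\pi_*(M\otimes_RI^{\otimes n})\to\pi_*M$ is zero for every complex $M$. Faithfully flat maps have this property with $n=1$. So do the descendable maps of Mathew~\cite{mathew}, for some $n$, and these include the $h$-covers of noetherian rings by Bhatt--Scholze~\cite[Proposition~11.25]{bs}.

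\begin{theorem}[Categories with a generator, Section~\ref{sec:proofgen}]\label{thm:gen}
Let $P$ be a nonempty poset and let $R\to R'$ be any map of commutative rings. Then $\ShSod_P^\gen$ descends along $R\to R'$ if and only if $R\to R'$ is weakly descendable. The same holds for $\ShFilt_P^\gen$ and $\ShCat^\gen$.
\end{theorem}

Without a generator, a new condition appears. Let $\qfr$ be a prime of $R'$. Say that $R\to R'$ is {\bf odd-injective} at $\qfr$ if the map of absolute cotangent complexes induces injections
$$\pi_n\big(\LL_R\otimes_R\kappa(\qfr)\big)\longrightarrow\pi_n\big(\LL_{R'}\otimes_{R'}\kappa(\qfr)\big)\qquad\text{for all odd $n$.}$$

\begin{theorem}[Arbitrary categories, Section~\ref{sec:proofall}]\label{thm:all}
Let $P$ be a nonempty poset, $R$ a noetherian ring, and $R'$ any commutative $R$-algebra. Then $\ShSod_P$ descends along $R\to R'$ if and only if
\begin{enumerate}
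\item[{\rm (i)}] $R\to R'$ is weakly descendable, and
\item[{\rm (ii)}] over every prime of $R$ of residue characteristic zero there is a prime of $R'$ at which $R\to R'$ is odd-injective.
\end{enumerate}
The same holds for $\ShFilt_P$ and $\ShCat$.
\end{theorem}

\begin{corollary}[Flat covers and $h$-covers, Section~\ref{sec:ex}]\label{cor:main}
Let $R$ be noetherian and $P$ nonempty.
\begin{enumerate}
\item[{\rm (a)}] $\ShSod_P$ descends along every faithfully flat map $R\to R'$, and along every $h$-cover of $R$ of finite Tor-dimension.
\item[{\rm (b)}] $\ShSod_P$ descends along every $h$-cover of $R$ if and only if $R\otimes\QQ$ is regular. In particular, it does so in positive characteristic.
\item[{\rm (c)}] $\ShSod_P^\gen$ descends along every $h$-cover of $R$.
\end{enumerate}
\end{corollary}

Descent for $\ShSod_P$ is stable under base change, so part (a) contains the fppf theorem over all rings (Remark~\ref{rem:bc}). We do not answer Question~\ref{q:all} completely when $R$ is not noetherian.

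Section~\ref{sec:cat} reduces both theorems to finding compact objects in a dualizable category. Section~\ref{sec:pointwise} shows that this can be done one point at a time, provided that a point of characteristic zero is thickened by classes of odd degree. Section~\ref{sec:gen} proves that the existence of a generator lifts through such a thickening. The idea is that the obstruction to lifting can be absorbed by a small part of a sufficiently large object. Section~\ref{sec:obs} constructs a noneffective descent datum whenever (ii) fails, and Section~\ref{sec:ex} gives examples.

Besides~\cite{ae}, descent for decompositions was studied by Elagin~\cite{elagin}, Bergh--Schn\"urer~\cite{bergh}, and Belmans--Okawa--Ricolfi~\cite{bor}. In these works the ambient category is given on the base. The closest precedent for Theorem~\ref{thm:gen} is To\"en's theorem that having a compact generator is fppf local~\cite{toen}; see also~\cite{ag,hr,sag}. Beyond flat covers, $h$-descent for complexes is due to Halpern-Leistner--Preygel~\cite{hlp} and Bhatt--Scholze~\cite{bs}. Mathew~\cite{mathew} glued presentable categories along descendable maps, without control of compact generation. For a nilpotent thickening, our problem is that of finding compact generators in a deformation. This was considered by Lowen--Van den Bergh~\cite{lvdb} for deformed schemes and by Blanc--Katzarkov--Pandit~\cite{bkp} for compactly generated formal deformations. We rely throughout on the theory of dualizable categories as developed by Efimov~\cite{efimov} and Ramzi~\cite{ramzi}. Other borrowed ideas are credited where they occur.

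\paragraph{Notation.} We write $\Map$ for mapping spectra, $[x,y]$ for $\pi_0\Map(x,y)$, and $\Mscr^\omega$ for the compact objects of $\Mscr$. Grading is homological.

\paragraph{Conventions.} Rings denoted $R$ or $R'$ are discrete and commutative. Other algebras are $\EE_\infty$-algebras unless we say otherwise. A functor is {\bf continuous} if it preserves colimits. A generator of a presentable category is a single compact generator. An $h$-cover of $R$ is a finitely presented ring map inducing an $h$-cover of spectra.

\section{The prestack of linear categories}\label{sec:cat}

This section identifies descent data with certain dualizable categories on the base.

\subsection{Background on dualizable categories}

For an $\EE_\infty$-ring $A$, let $\Cat_A=\Mod_{\Perf(A)}(\Cat_\infty^{\mathrm{perf}})$ and $\PrL_A=\Mod_{\Dscr(A)}(\mathrm{Pr}^{\mathrm L})$. Ind-completion identifies $\Cat_A$ with the compactly generated objects of $\PrL_A$ and the functors preserving compact objects. For an $A$-algebra $B$, the base change $\Mscr_B=\Mod_B(\Mscr)$ commutes with limits and colimits in $\Mscr$. The functor $x\mapsto x_B$ preserves compact objects and generating sets. A continuous right adjoint of a morphism in $\PrL_A$ is $A$-linear and commutes with base change. We use the following facts.

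\begin{enumerate}
\item[(D1)] An object $\Mscr\in\PrL_A$ is dualizable if and only if its underlying stable category is. This holds if and only if $\Mscr$ is a localizing subcategory of a compactly generated $\Bscr\in\PrL_A$ such that the inclusion has a continuous right adjoint. One may take $\Bscr=\Ind(\Mscr^{\aleph_1})$. See~\cite[Section~2]{efimov} and~\cite{ramzi}.
\item[(D2)] A colimit of dualizable categories along functors with continuous right adjoints is dualizable~\cite[Section~2]{efimov}.
\item[(D3)] Let $\Bscr$ be compactly generated and let $\Nscr\subseteq\Bscr$ be generated by compact objects of $\Bscr$. If $x\in\Bscr/\Nscr$ is compact, then $x\oplus x[1]$ lifts to $\Bscr^\omega$. A map in $\Bscr^\omega$ which vanishes in $\Bscr/\Nscr$ factors through $\Nscr\cap\Bscr^\omega$. This is the Neeman--Thomason theorem~\cite{neeman}.
\end{enumerate}

Call an $A$-algebra $B$ {\bf conservative} if $-\otimes_AB$ is conservative on $\Dscr(A)$. Call it {\bf ind-perfect} if it is a filtered colimit of $A$-algebras that are perfect as $A$-modules. Parts (a) and (b) of the next lemma are known; compare~\cite{efimov}.

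\begin{lemma}\label{lem:basic}
Let $\Mscr\in\PrL_A$ be dualizable and let $B$ be an $A$-algebra.
\begin{enumerate}
\item[{\rm (a)}] If $B=\colim B_i$ is a filtered colimit, then $(\Mscr_B)^\omega\we\colim(\Mscr_{B_i})^\omega$.
\item[{\rm (b)}] The quotient $\overline\Mscr=\Mscr/\Ind(\Mscr^\omega)$ is dualizable and $\overline\Mscr{}^\omega=0$. If $\Mscr_B$ is compactly generated, or has a generator, then the same is true of $\overline\Mscr_B$.
\item[{\rm (c)}] If $\Mscr^\omega=0$ and $B$ is ind-perfect, then $(\Mscr_B)^\omega=0$.
\item[{\rm (d)}] If $B$ is conservative, then so is $\Mscr\to\Mscr_B$. If moreover $\Mscr$ is compactly generated and $\Mscr_B$ has a generator, then $\Mscr$ has a generator.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Bscr$ as in (D1). The quotient $\Qscr=\Bscr/\Mscr$ is compactly generated, and $(\Mscr_B)^\omega$ is the kernel of $(\Bscr_B)^\omega\to(\Qscr_B)^\omega$. Both terms commute with filtered colimits in $B$, which gives (a).

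The category $\overline\Mscr$ is the kernel of $\Bscr/\Ind(\Mscr^\omega)\to\Qscr$, a localization with continuous right adjoint. So it is dualizable, and any $x\in\overline\Mscr{}^\omega$ is compact in $\Bscr/\Ind(\Mscr^\omega)$. A compact lift of $x\oplus x[1]$ vanishes in $\Qscr$, hence lies in $\Mscr^\omega$. Thus $x=0$. The quotient functor $\Mscr_B\to\overline\Mscr_B$ preserves compact objects, and (b) follows.

For (c), we may assume by (a) that $B$ is perfect. The forgetful functor $\Mscr_B\to\Mscr$ then has the continuous right adjoint $B^\vee\otimes-$, so it preserves compact objects.

The first claim of (d) holds because $\Map(b,y\otimes B)\we\Map(b,y)\otimes_AB$ for $b\in\Bscr^\omega$. For the second, a generator of $\Mscr_B$ lies in the thick subcategory generated by $x_B$ for some $x\in\Mscr^\omega$. The same formula shows that $x$ generates $\Mscr$.
\end{proof}

\subsection{Weakly descendable maps}

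A map $A\to B$ with fiber $I$ is {\bf descendable} if $I^{\otimes n}\to A$ is null for some $n$.

\begin{theorem}[{Mathew~\cite[Section~3]{mathew}}]\label{thm:mathew}
The prestacks $A\mapsto\Dscr(A)$ and $A\mapsto\PrL_A$ descend along descendable maps. Consequently, perfectness of modules and dualizability of linear categories can be checked after a descendable base change.
\end{theorem}

A map $\phi$ in $\Dscr(R)$ is {\bf phantom} if its composite with every map from a perfect complex is null. Equivalently, $M\otimes\phi$ is zero on homotopy groups for all $M$. So $R\to R'$ is weakly descendable exactly when some $I^{\otimes n}\to R$ is phantom. We borrow the name from Mann~\cite{mann}, who uses it for a closely related notion. A weakly descendable map is conservative: if $M\otimes R'=0$, then every $M\otimes I^{\otimes n}\to M$ is an equivalence. In particular it is surjective on spectra.

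\begin{lemma}\label{lem:necessary}
If $\ShCat^\gen(R)\to\lim_\Delta\ShCat^\gen(R^\bullet)$ is fully faithful, then $R\to R'$ is weakly descendable.
\end{lemma}

\begin{proof}
For $M\in\Dscr(R)$, let $R\oplus M$ be the trivial square-zero extension. The space of linear functors $\Perf(R)\to\Perf(R\oplus M)$ has double loop space $\Omega^{\infty+1}(R\oplus M)$ at the base change functor. Applying the hypothesis to all shifts of $M$ gives $M\we\lim_\Delta M\otimes R^\bullet$. The fibers of the maps from $M$ to the partial totalizations form the tower $M\otimes I^{\otimes n}$. Hence $\lim_nM\otimes I^{\otimes n}=0$ for all $M$.

Put $G_n=\pi_0(M\otimes I^{\otimes n})$. By the Milnor sequence, $\lim$ and $\lim^1$ vanish for $(G_n)$ and for a countable direct sum of copies of it. By Emmanouil's theorem~\cite{emmanouil}, the vanishing of $\lim^1$ for this sum means that $(G_n)$ is Mittag-Leffler. Since $\lim G_n=0$, the map $G_n\to G_0$ is zero for large $n$.

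If no $I^{\otimes n}\to R$ were phantom, we could choose $M_n$ with $\pi_0(M_n\otimes I^{\otimes n})\to\pi_0M_n$ nonzero. Then $M=\bigoplus M_n$ would contradict the previous paragraph.
\end{proof}

\subsection{Descent data}

\begin{proposition}\label{prop:data}
Let $R\to R'$ be weakly descendable.
\begin{enumerate}
\item[{\rm (a)}] If $\Mscr\in\PrL_R$ is dualizable, then $\Mscr\we\lim_\Delta\Mscr_{R^\bullet}$, and $x\in\Mscr$ is compact if and only if $x_{R'}$ is.
\item[{\rm (b)}] For each $\Cscr^\bullet\in\lim_\Delta\Cat_{R^\bullet}$ there is a unique dualizable $\Mscr\in\PrL_R$ with $\Mscr_{R^\bullet}\we\Ind(\Cscr^\bullet)$.
\item[{\rm (c)}] The functor $\Cat_R\to\lim_\Delta\Cat_{R^\bullet}$ is fully faithful. Its essential image consists of the $\Cscr^\bullet$ for which $\Mscr$ is compactly generated.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R'$ as the $\aleph_1$-filtered colimit of the algebras $R_\alpha=R\otimes_{R_0}R_0'$, where $R_0\to R_0'$ runs through the restrictions of $R\to R'$ to countable subrings. Each $R\to R_\alpha$ is descendable, by a standard argument with phantom maps (see~\cite[Section~3]{mathew2}). Indeed, the fiber $I_\alpha\to R$ factors through $I$, so some $\phi\colon J=I_\alpha^{\otimes n}\to R$ is phantom. The module $J\otimes J$ is $\aleph_1$-compact, hence a sequential colimit of perfect complexes $W_i$. The phantom map $J\otimes\phi$ therefore factors through $\bigoplus W_i[1]$, and its composite with $\phi$ is null.

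Let $\mathbf F$ be $\Dscr(-)$ or $\ShCat$. We claim that $\lim_\Delta\mathbf F(R^\bullet)$ is generated under filtered colimits by objects coming from the categories $\lim_\Delta\mathbf F(R_\alpha^\bullet)$. Each $\mathbf F(A)$ is compactly generated (for $\ShCat$ use~\cite[Corollary~4.25]{bgt}), and base change preserves compact objects. Also, $\mathbf F$ sends filtered colimits to colimits in $\mathrm{Pr}^{\mathrm L}$ by~\cite[Corollary~4.8.5.13]{ha}. Thus $\mathbf F(R^m)^{\aleph_1}\we\colim_\alpha\mathbf F(R_\alpha^m)^{\aleph_1}$. By~\cite[Proposition~2.31]{ramzi}, the countable limit $\lim_\Delta\mathbf F(R^\bullet)$ is $\aleph_1$-compactly generated by its termwise $\aleph_1$-compact objects. Countable limits of $\infty$-categories commute with $\aleph_1$-filtered colimits, so the claim follows.

(a) The towers $\pi_*(M\otimes I^{\otimes n})$ are pro-zero, so $\Dscr(R)\to\lim_\Delta\Dscr(R^\bullet)$ is fully faithful. It is continuous, so it is an equivalence by the claim and Theorem~\ref{thm:mathew}. Tensoring with a dualizable $\Mscr$ preserves this limit. If $x_{R'}$ is compact, then $\Map(x_{R^\bullet},y_{R^\bullet})$ is a descent datum of modules with limit $\Map(x,y)$. Hence $\Map(x,y)\otimes R'\we\Map(x_{R'},y_{R'})$. Since $R'$ is conservative, $\Map(x,-)$ preserves sums.

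(b) By (a), base change $\PrL_R\to\lim_\Delta\PrL_{R^\bullet}$ is fully faithful on dualizable objects. This gives uniqueness. By the claim and Theorem~\ref{thm:mathew}, $\Cscr^\bullet$ is a colimit of descent data which come from dualizable categories $\Mscr_\lambda$, and by full faithfulness the $\Mscr_\lambda$ form a diagram. Over each $R^m$, a transition functor has a continuous right adjoint compatible with base change. The limit of these adjoints is a continuous right adjoint over $R$. By (D2) we may take $\Mscr=\colim\Mscr_\lambda$.

(c) This follows from (b) and its proof, since preservation of compact objects can be checked over $R'$ by (a).
\end{proof}

\subsection{Filtrations and semiorthogonal decompositions}

Following~\cite{ae}, $\ShFilt_P(A)\subseteq\Fun(P,\Cat_A)$ is the full subcategory of diagrams $\F_\star\Cscr$ with fully faithful transition functors. A functor is an {\bf admissible embedding} if it is fully faithful and has both adjoints. The full subcategory $\ShSod_P(A)$ consists of the diagrams in which all $\F_p\Cscr\to\F_q\Cscr$ and all $\F_p\Cscr\to\colim_P\F_\star\Cscr$ are admissible embeddings. Everything below applies equally to left or right admissibility.

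\begin{proposition}\label{prop:reduction}
For a nonempty poset $P$ and a ring map $R\to R'$, the following are equivalent:
\begin{enumerate}
\item[{\rm (1)}] $\ShSod_P$ descends along $R\to R'$;
\item[{\rm (2)}] $\ShFilt_P$ descends along $R\to R'$;
\item[{\rm (3)}] $\ShCat$ descends along $R\to R'$;
\item[{\rm (4)}] $R\to R'$ is weakly descendable, and every dualizable $\Mscr\in\PrL_R$ with $\Mscr_{R'}$ compactly generated is compactly generated.
\end{enumerate}
The same holds for the $\gen$ variants, with ``has a generator'' in place of ``is compactly generated''.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:necessary} and Proposition~\ref{prop:data} give (3)$\Leftrightarrow$(4). Fix $p\in P$. A category $\Cscr$ has the semiorthogonal decomposition with $\F_q\Cscr=\Cscr$ for $q\geq p$ and $\F_q\Cscr=0$ otherwise. Together with evaluation at $p$, this makes $\ShCat$ a retract of $\ShSod_P$ and of $\ShFilt_P$. So (1) and (2) each imply (3).

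Assume (3). Then $\Fun(P,\ShCat)$ descends. Since $\colim_P$ commutes with base change, it remains to see that full faithfulness and admissibility of a functor $i$ can be checked over $R'$. For full faithfulness, use that mapping spectra commute with base change and that $R'$ is conservative. Next, $i$ has a right adjoint if and only if the right adjoint of $\Ind(i)$ preserves compact objects. This can be checked over $R'$ by Proposition~\ref{prop:data}(a). For left adjoints, pass to opposite categories.
\end{proof}

\section{Compact generation over noetherian rings}\label{sec:pointwise}

We now reduce compact generation to a condition at each point of the base.

\subsection{Killing cycles}

By a cdga we mean a nonnegatively graded, strictly graded-commutative dg ring, regarded also as an $\EE_\infty$-ring. The following is an algebraic form of a theorem of Baues~\cite{baues} on spaces with odd rational homology.

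\begin{lemma}\label{lem:formal}
Let $k\subseteq\ell$ be fields of characteristic zero. Let $A$ be a connective $k$-algebra with $\pi_0A=\ell$ such that $H=\pi_{>0}A$ lies in odd degrees. Then $A\to\ell$ has a section as a map of $k$-algebras. For any such section, $A$ is equivalent as an augmented $\ell$-algebra to the trivial square-zero extension $\ell\oplus H$.
\end{lemma}

\begin{proof}
Since $\LL_{\ell/k}$ lies in degree zero, the identity of $\ell$ lifts through the Postnikov tower of $A$. The augmentation ideal is then determined by its minimal $C_\infty$-model $(H,m_2,m_3,\ldots)$; see~\cite[Chapters~10 and~11]{lv}. The operation $m_r$ has degree $r-2$, so it takes $r$ odd inputs to an even degree. Thus every $m_r$ vanishes.
\end{proof}

\begin{construction}\label{con:odd}
We use a variant of Tate's process of killing cycles~\cite{tate}. Let $C$ be a cdga over $\QQ$ or $\FF_p$ with a surjection onto a field $k$. For every even cycle $z$ in the kernel, adjoin an exterior variable $e$ with $de=z$. In characteristic $p$, also adjoin for every odd cycle $z$ a variable $u$ with $du=z$ and $u^p=0$. Repeat this countably many times and let $C^\odd$ be the union.

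Adjoining finitely many of the variables gives a perfect $C$-module, so $C^\odd$ is ind-perfect over $C$. In characteristic $p$ we have $C^\odd\we k$. In characteristic zero $C^\odd=C\langle E\rangle$ for a set $E$ of odd variables, and $C^\odd\we k\oplus H$ with $H$ in odd degrees by Lemma~\ref{lem:formal}.

Let $R$ be a local ring with residue field $k$. If $k$ has characteristic zero, this defines $R^\odd$. If $k$ has characteristic $p$, apply the construction to $Q/p$, where $Q$ is a torsion-free cdga model of $R$. For instance, take a polynomial ring over $\ZZ$ surjecting onto $R$ in degree $0$ and the kernel in degree $1$. In both cases we get an ind-perfect $R$-algebra
$$R^\odd\we k\oplus H,$$
with $H$ in odd degrees, and $H=0$ in positive residue characteristic.
\end{construction}

\subsection{The pointwise nature of compact generation}

\begin{lemma}\label{lem:field}
Let $\ell/k$ be a field extension and let $\Mscr\in\PrL_k$ be dualizable. If $\Mscr^\omega=0$ and $\Mscr_\ell$ is compactly generated, then $\Mscr=0$.
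\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a) and (d), it suffices to show that every $x\in(\Mscr_B)^\omega$ vanishes when $B\subseteq\ell$ is a finitely generated $k$-algebra. The object $x\otimes_k\ell$ lies in the thick subcategory generated by $B\otimes_ky$ for some $y\in(\Mscr_\ell)^\omega$. By Lemma~\ref{lem:basic}(a), there are a finitely generated $B'\subseteq\ell$ and $y'\in(\Mscr_{B'})^\omega$ such that $x\otimes_kB'$ lies in the thick subcategory generated by $B\otimes_ky'$. Let $k'$ be the residue field of $B'$ at a maximal ideal. It is finite over $k$, so $y'\otimes_{B'}k'=0$ by Lemma~\ref{lem:basic}(c). Therefore $x\otimes_kk'=0$, and $x=0$.
\end{proof}

\begin{proposition}\label{prop:pointwise}
Let $R$ be noetherian and let $\Mscr\in\PrL_R$ be dualizable. Suppose that for each prime $\pfr$ there is a field extension $\ell/\kappa(\pfr)$ such that $\Mscr$ becomes compactly generated over $R_\pfr^\odd\otimes_{\kappa(\pfr)}\ell$. Then $\Mscr$ is compactly generated.
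\end{proposition}

\begin{proof}
Replacing $\Mscr$ by $\overline\Mscr$, we assume $\Mscr^\omega=0$ and prove $\Mscr=0$. If not, choose an ideal $\pfr$ maximal with $\Mscr_{R/\pfr}\neq0$. Let $K$ be the Koszul algebra on a finite set of generators of $\pfr$. Then $\Nscr=\Mscr_K$ is nonzero, and $\Nscr^\omega=0$ by Lemma~\ref{lem:basic}(c).

For $a\notin\pfr$, the cofiber of $a$ on $K$ is a finite extension of shifts of $R/(\pfr,a)$-modules. By maximality its tensor product with every object of $\Mscr$ is zero. So $a$ acts invertibly on $\Nscr$, while elements of $\pfr$ act by zero. It follows that $\pfr$ is prime, that $\Nscr$ is $R_\pfr$-linear, and that $\Mscr_{\kappa(\pfr)}\we\Mscr_{R/\pfr}\neq0$.

Put $A=R_\pfr^\odd$. Then $(\Nscr_A)^\omega=0$ by Lemma~\ref{lem:basic}(c). By hypothesis, $\Nscr_A$ becomes compactly generated after extending scalars from $\kappa(\pfr)$ to $\ell$. Lemma~\ref{lem:field} gives $\Nscr_A=0$. But $\Mscr_{\kappa(\pfr)}$ is a base change of $\Nscr_A$, a contradiction.
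\end{proof}

\begin{theorem}\label{thm:sufficient}
Let $R$ be noetherian. Suppose that $R\to R'$ is surjective on spectra and satisfies condition {\rm (ii)} of Theorem~\ref{thm:all}. If $\Mscr\in\PrL_R$ is dualizable and $\Mscr_{R'}$ is compactly generated, then $\Mscr$ is compactly generated.
\end{theorem}

\begin{proof}
Given $\pfr$, choose $\qfr$ over it, as in (ii) if the residue characteristic is zero. Let $\ell=\kappa(\qfr)$. By Proposition~\ref{prop:pointwise}, it suffices to factor
$$R\to R_\pfr^\odd\otimes_{\kappa(\pfr)}\ell\we\ell\oplus H_\ell$$
through $R'$. This is clear if $H=0$. In characteristic zero, the map is a derivation, classified by a graded linear map $\pi_*(\LL_R\otimes\ell)\to H_\ell$. As $H_\ell$ lies in odd degrees, odd-injectivity lets us extend this to $\pi_*(\LL_{R'}\otimes\ell)$.
\end{proof}

\section{Categories with a generator}\label{sec:gen}

Fix an odd integer $n>0$. Let $\Lambda=\QQ\oplus\QQ\epsilon$ be the free $\QQ$-algebra on a class $\epsilon$ of degree $n$. Until Section~\ref{sec:proofgen}, a subscript $\QQ$ denotes base change along the augmentation $\Lambda\to\QQ$, which is conservative. The main step toward Theorem~\ref{thm:gen} is the following.

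\begin{theorem}\label{thm:odd}
Let $\Mscr\in\PrL_\Lambda$ be dualizable. If $\Mscr_\QQ$ has a generator, then so does $\Mscr$.
\end{theorem}

By Lemma~\ref{lem:basic}(b) and (d), we may assume that $\Mscr^\omega=0$, and we must prove that $\Mscr=0$. Choose $\Mscr\subseteq\Bscr$ as in (D1). Let $\Gamma$ be the right adjoint of the inclusion and let $L=\cofib(\Gamma\to\id)$. Our assumption says that $L$ is conservative on $\Bscr^\omega$.

Following Krause~\cite{krause}, we study $\Mscr$ through the ideal $\Iscr$ of morphisms $s$ in $\Ho(\Bscr^\omega)$ with $Ls=0$. These are the morphisms that factor through an object of $\Mscr$. Writing $m\in\Mscr$ as a filtered colimit of compact objects of $\Bscr$ and using $Lm=0$, we see that
\begin{equation}\label{eq:factor}
\text{every $a\to m$ with $a\in\Bscr^\omega$, $m\in\Mscr$ factors as $a\xrightarrow{t}a'\to m$ with $t\in\Iscr$.}
\end{equation}
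In particular, every element of $\Iscr$ is a composite of two elements of $\Iscr$.

\subsection{A Nakayama lemma}

\begin{definition}
A {\bf frame} for $r\in\Iscr$ consists of morphisms $a\xrightarrow{i}X\xrightarrow{p}b$ in $\Ho(\Bscr^\omega)$ and a factorization $r=\beta\alpha$ through $X$ such that
\begin{enumerate}
\item[(a)] $p\alpha=0$ and $\beta i=0$, and
\item[(b)] $La\to LX\to Lb$ is a split short exact sequence.
\end{enumerate}
Its {\bf curvature} is $pi$. For $s\in\Iscr$, we write $s\succ r$ if $r$ has a frame whose curvature is $usv$ for some morphisms $u$ and $v$.
\end{definition}

A frame with zero curvature gives a compact object of $\Mscr$. Part (c) of the next lemma will let a frame cancel its own curvature.

\begin{lemma}\label{lem:frames}
\begin{enumerate}
\item[{\rm (a)}] We have $s\succ usv$. The relation $\succ$ is transitive and is preserved by direct sums and by tensoring with perfect $\Lambda$-modules.
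\item[{\rm (b)}] Let $a\xrightarrow{c''}a'\xrightarrow{c'}y$ and $s\colon z\to y$ be morphisms in $\Iscr$, and let $g\colon y\to y_1$ be the cofiber of $c'c''$. Then $c'\oplus gs\succ s$.
\item[{\rm (c)}] If $ur_1v\succ r_1\oplus r_2$ with $u,v\in\Iscr$, then $r_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $s\colon a\to b$, take $X=a\oplus b$, $i=(1,0)^t$, $p=(s,-1)$, $\alpha=(v,sv)^t$, and $\beta=(0,u)$. This is a frame for $usv$ with curvature $s$. Compatibility with sums and tensors is clear.

For transitivity, let $(i,p,\alpha,\beta)$ be a frame for $r$, and let $(i',p',\alpha',\beta')$ be a frame for $r'$ with $p'i'=urv$. Put
$$i''=\begin{pmatrix}i&\alpha v\\0&i'\end{pmatrix},\quad p''=\begin{pmatrix}p&0\\-u\beta&p'\end{pmatrix},\quad\alpha''=\begin{pmatrix}0\\ \alpha'\end{pmatrix},\quad\beta''=(0,\beta').$$
Then $p''\alpha''=0$, $\beta''i''=0$, $\beta''\alpha''=r'$, and $p''i''=pi\oplus0$. Moreover, $L\alpha$ factors through $Li$ and $L\beta$ factors through $Lp$. So $(Li'',Lp'')$ is isomorphic to the sum of $(Li,Lp)$ and $(Li',Lp')$, and we have a frame for $r'$.

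(b) Let $j\colon a'\to Y$ be the cofiber of $c''$. There is a cofiber sequence
$$a'\xrightarrow{(-c',j)^t}y\oplus Y\xrightarrow{(g,g')}y_1.$$
It splits after applying $L$, because $Lj$ is a split monomorphism. On $X=y\oplus Y\oplus z$, define
$$i=\begin{pmatrix}0&s\\j&0\\0&1\end{pmatrix}\colon a'\oplus z\to X,\quad p=(g,g',0),\quad\alpha=(0,0,-1)^t,\quad\beta=(1,0,-s).$$
As $Lc'=0$ and $Ls=0$, this is a frame for $s$. Its curvature is $(gc',gs)$.

(c) Absorbing other morphisms into $u$ and $v$, we have a frame for $r_1\oplus r_2$ with $pi=ur_1v$. Write $\alpha_1,\alpha_2,\beta_1,\beta_2$ for the components of $\alpha$ and $\beta$, and set
$$i'=i+\alpha_1v,\qquad p'=p-u\beta_1.$$
Then $p'i'=0$, $p'\alpha_2=0$, and $\beta_2i'=0$. Since $Li'=Li$ and $Lp'=Lp$, any extension $\cofib(i')\to b$ of $p'$ is inverted by $L$. It is therefore an equivalence. Hence $\alpha_2$ factors through $i'$, and $r_2=\beta_2\alpha_2=0$.
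\end{proof}

\subsection{Three estimates}

The first estimate says that curvature can be made divisible by $\epsilon$. The auxiliary category in its proof is modeled on Waldhausen's Mayer--Vietoris presentations~\cite{waldhausen}.

\begin{lemma}\label{lem:eps}
For every $r\in\Iscr$ there is an $s\in\Iscr$ with $\epsilon s\succ r$.
\end{lemma}

\begin{proof}
Define a continuous functor $\Theta\colon\Bscr\to\Bscr$ by the cofiber sequence
$$\Gamma y[n]\xrightarrow{\epsilon}y\to\Theta y\to\Gamma y[n+1].$$
Note that $L\Theta\we L$ and $\Gamma\Theta\we\Theta\Gamma$. Let $\Kscr$ be the stable $\infty$-category of triples $(y_1,y_0,g\colon y_1\to\Theta y_0)$. Its mapping spectra are
$$\Map(y_1,y_1')\times_{\Map(y_1,\Theta y_0')}\Map(y_0,y_0').$$
Hence the objects $(0,b)$ and $(b,0)$, for $b\in\Bscr^\omega$, are compact generators. The compact objects are the triples with $y_0$ and $y_1$ compact.

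Let $\Nscr\subseteq\Kscr$ be generated by the triples $(b,b,b\to\Theta b)$ with $b\in\Bscr^\omega$. By the displayed formula, its right orthogonal $\Nscr^\perp\we\Kscr/\Nscr$ consists of the triples for which $y_0\to\cofib(g)$ is an equivalence. So $\Nscr^\perp$ is the category of objects $y_0$ equipped with a retraction of $y_0\to\Theta y_0$.

For $y_0\in\Mscr$, such a retraction is a nullhomotopy of $\epsilon$ on $y_0$. This is the same as a module structure over the associative $\Lambda$-algebra obtained by freely adjoining $u$ with $du=\epsilon$. That algebra is equivalent to $\QQ$, because $d(u^j)=j\epsilon u^{j-1}$. We have thus identified $\Mscr_\QQ$ with a full subcategory of $\Nscr^\perp$. The inclusion has a continuous right adjoint, given by applying $\Gamma$ to both terms.

A generator $x$ of $\Mscr_\QQ$ is therefore compact in $\Kscr/\Nscr$. Let $\Nscr'\subseteq\Kscr$ be generated by $\Nscr$ and a compact lift of $x\oplus x[1]$. The map $Lg$ is an equivalence for objects of $\Nscr$ and of $\Mscr_\QQ$, hence for objects of $\Nscr'$. Objects right orthogonal to $\Nscr'$ satisfy $\Gamma y_0=0$. It follows that $r\colon a\to b$, viewed as a map $(0,a)\to(0,b)$, vanishes in $\Kscr/\Nscr'$.

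By (D3), this map factors through a compact $(y_1,y_0,g)\in\Nscr'$. Thus $r$ factors through a map $h\colon y_0\to b$ with $\Theta(h)g=0$, and $Lg$ is an equivalence. In particular $Lh=0$. Consider the fiber sequence $b[-1]\xrightarrow{\delta}Z\to y_0\xrightarrow{h}b$, and lift $g$ to $g'\colon y_1\to\Theta Z$. Then
\begin{equation}\label{eq:split}
(Lg',L\delta)\colon Ly_1\oplus Lb[-1]\to LZ\quad\text{is an equivalence.}
\end{equation}
By~\eqref{eq:factor}, the composite $y_1\to\Theta Z\to\Gamma Z[n+1]$ factors through some $t\colon y_1\to y'$ in $\Iscr$. Complete this square to a map of cofiber sequences
$$\begin{array}{ccccccc}
y'[-1]&\xrightarrow{\ j\ }&Y&\longrightarrow&y_1&\xrightarrow{\ t\ }&y'\\
\big\downarrow&&\ \big\downarrow{\scriptstyle\sigma}&&\ \big\downarrow{\scriptstyle g'}&&\big\downarrow\\
\Gamma Z[n]&\xrightarrow{\ \epsilon\ }&Z&\longrightarrow&\Theta Z&\longrightarrow&\Gamma Z[n+1].
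\end{array}$$
We have $\sigma j=\epsilon s$, where $s\colon y'[-1]\to\Gamma Z[n]\to Z[n]$ lies in $\Iscr$. Since $Lt=0$, it follows from~\eqref{eq:split} that
$$y'[-1]\xrightarrow{(j,0)^t}Y\oplus b[-1]\xrightarrow{(\sigma,\delta)}Z$$
becomes split short exact after applying $L$. With $\alpha=(0,r[-1])^t$ and $\beta=(0,1)$, this is a frame for $r[-1]$ with curvature $\epsilon s$. Shifting gives the lemma.
\end{proof}

The second estimate is the only one in which a set of compact generators could not replace the single generator. Say that $d\in\Iscr$ {\bf annihilates} $y$ if it induces zero on $\pi_*\Map(-,y)$.

\begin{lemma}\label{lem:detect}
\begin{enumerate}
\item[{\rm (a)}] There is a $d\in\Iscr$ such that $\Gamma w=0$ for every $w\in\Bscr_\QQ$ whose underlying object is annihilated by $d$.
\item[{\rm (b)}] Write $d=r_0c$ with $r_0,c\in\Iscr$. For every $s\in\Iscr$ there is a perfect $\Lambda$-module $W$ with $r_0\otimes W\succ s$.
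\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that all of $\Iscr$ annihilates $y$. As $\Iscr$ also annihilates $Ly$, any composite of two elements of $\Iscr$ annihilates $\Gamma y$. Applying~\eqref{eq:factor} twice gives $\Gamma y=0$.

Let $x$ be a generator of $\Mscr_\QQ$; it is compact in $\Bscr_\QQ$. If (a) fails, then for each finite subset $\Phi\subseteq\Iscr$ there is a $w_\Phi\in\Bscr_\QQ$, annihilated by the direct sum of the elements of $\Phi$, with a nonzero map $x\to w_\Phi$. Then $w=\colim_\Phi\prod_{\Psi\supseteq\Phi}w_\Psi$ is annihilated by all of $\Iscr$ and receives a nonzero map from $x$. This contradicts the first paragraph.

(b) Let $s\colon z\to y$. Starting with $y$, repeatedly cone off all maps that factor as some $d\otimes W$, with $W$ perfect, followed by another map. The small object argument gives $y\to y_\infty$ with $y_\infty$ annihilated by every $d\otimes W$. So $d$ annihilates $y_\infty\otimes W^\vee$ for all perfect $W$. By passage to a filtered colimit, it annihilates $y_\infty\otimes_\Lambda\QQ$. Part (a) and conservativity give $\Gamma y_\infty=0$.

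Hence $s$ vanishes in $y_\infty$. By compactness it vanishes after finitely many cell attachments $y=y_0\to\cdots\to y_m$. Here $y_i$ is the cofiber of a map $f_i\circ(r_0\otimes W_i)\circ(c\otimes W_i)$ into $y_{i-1}$. Applying Lemma~\ref{lem:frames}(a) and (b) $m$ times gives $r_0\otimes\bigoplus W_i\succ s$.
\end{proof}

The third estimate concerns only $\Lambda$-modules.

\begin{lemma}\label{lem:absorb}
For every perfect $\Lambda$-module $W$ there is a nonzero perfect $\Lambda$-module $N$ such that $\epsilon\colon W\otimes N[n]\to W\otimes N$ factors through $N$.
\end{lemma}

\begin{proof}
Put $e=n+1$; all congruences are modulo $e$. For $a\leq b$ with $a\equiv b$, let $N(a,b)$ be the dg module with basis $x_a,x_{a+e},\ldots,x_b$, where $|x_j|=j$, $dx_j=\epsilon x_{j-e}$ and $dx_a=0$. Taking minimal models and graded Jordan forms shows that every perfect module is a finite sum of these. When $a\equiv a'$, a direct calculation gives
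\begin{equation}\label{eq:hom}
[N(a,b),N(a',b')]\cong\begin{cases}\QQ&\text{if $a\leq a'\leq b\leq b'$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The $\QQ$-linear dual of $\Lambda$ is $\Lambda[-n]$. So for perfect $M$ and $M'$ there is a perfect pairing $[M,M']\times[M'[n],M]\to\QQ$, which factors through composition. In particular,
\begin{equation}\label{eq:ext}
[N(a,b),N(a',b')]\neq0\quad\text{if $a\equiv a'+n$ and $a'+n\leq a\leq b'+n\leq b$.}
\end{equation}

Define a {\bf nest} to be a finite family of distinct modules $M_i=N(a_i,b_i)$ for which $a_i+b_i$ and the residue class of $a_i$ do not depend on $i$. By~\eqref{eq:hom} and duality, $[M_j[n],M_i]$ is zero for $i\neq j$ and is one-dimensional for $i=j$. Suppose that a perfect module $M$ has nonzero maps $u_i\colon M\to M_i$ for all $i$. By duality there are $v_i\colon M_i[n]\to M$ with $u_iv_i=\epsilon$, and automatically $u_iv_j=0$ for $i\neq j$. Then $\epsilon$ on $\bigoplus M_i$ factors through $M$. We say that $M$ {\bf absorbs} the nest.

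The Clebsch--Gordan formula for Jordan blocks in characteristic zero reads
$$N(a,b)\otimes N(a',b')\we\bigoplus_{j=0}^{(b'-a')/e}N(a+a'+je,\ b+b'-je)\qquad\text{for }b-a\geq b'-a'.$$
So there are constants $c$ and $m$, depending only on $W$, with the following property. If $b-a\geq c$, then $W\otimes N(a,b)$ is a sum of at most $m$ modules $N(a',b')$ with $|a'-a|\leq c$ and $|b'-b|\leq c$. For a large integer $T$, put
$$\Omega=\{(a,b):a\equiv b,\ 0\leq a+b\leq8T,\ 20T\leq b-a\leq21T\},\qquad N=\bigoplus_\Omega N(a,b).$$
Each $N(a',b')$ occurs at most $m(2c+1)^2$ times in $W\otimes N$, and $a'+b'$ takes at most $8T+4c+1$ values. Hence the summands of $W\otimes N$ can be partitioned into $O(T)$ nests.

Consider one of these nests, with members $N(a',b')$. If $a'+b'\geq4T$, then by~\eqref{eq:hom} it is absorbed by $N(a,b)$ for every $(a,b)\in\Omega$ with $a+b\leq T$ and $a\equiv a'$. If $a'+b'<4T$, then by~\eqref{eq:ext} it is absorbed for every $(a,b)\in\Omega$ with $a+b\geq7T$ and $a\equiv a'+n$. The required inequalities hold for large $T$: the two sums differ by between $3T$ and $8T+2c$, while the two lengths are at least $20T-2c$ and differ by at most $T+2c$.

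In either case there are at least $\gamma T^2$ possible choices of $(a,b)$, with $\gamma>0$ independent of $T$. For large $T$ we can therefore absorb the different nests by different summands of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Take $d=r_0c$ as in Lemma~\ref{lem:detect}, and write $r_0=urv$ with $u,r,v\in\Iscr$. Choose $s$ with $\epsilon s\succ r$ by Lemma~\ref{lem:eps}, and then $W$ with $r_0\otimes W\succ s$. Let $N$ be given by Lemma~\ref{lem:absorb} for $W\oplus\Lambda$. The morphism $\epsilon s\otimes(W\oplus\Lambda)\otimes N$ factors through the morphism $s\otimes N$. Therefore
$$urv\otimes W\otimes N\ \succ\ s\otimes N\ \succ\ \epsilon s\otimes(W\oplus\Lambda)\otimes N\ \succ\ (r\otimes W\otimes N)\oplus(r\otimes N).$$
Lemma~\ref{lem:frames}(c) gives $r\otimes N=0$, so $d\otimes N=0$. Since $N_\QQ$ is a nonzero complex of vector spaces, $d_\QQ=0$. Thus $d$ annihilates every object of $\Bscr_\QQ$. By Lemma~\ref{lem:detect}(a) we get $\Mscr_\QQ=0$, and so $\Mscr=0$.
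\end{proof}

\subsection{Descending a generator}\label{sec:proofgen}

\begin{lemma}\label{lem:spread}
Let $B=\colim B_i$ be a filtered colimit of $A$-algebras, with $B$ conservative. If $\Mscr\in\PrL_A$ is dualizable and $\Mscr_B$ has a generator, then some $\Mscr_{B_i}$ has a generator.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), the generator is $x_B$ for some $x\in(\Mscr_{B_i})^\omega$. Both of its pullbacks to $B\otimes_AB$ are generators. After increasing $i$, we may therefore assume that $p_1^*x$ lies in the thick subcategory generated by $p_2^*x$ over $B_i\otimes_AB_i$.

Suppose that $y\in\Mscr_{B_i}$ satisfies $\Map(x,y)=0$. Then $\Map(p_2^*x,p_2^*y)=0$. Hence $\Map(x,B_i\otimes_Ay)\we\Map(p_1^*x,p_2^*y)=0$, where $B_i$ acts on the first factor. Base change to $B$ gives $\Map(x_B,B\otimes_Ay)=0$. So $B\otimes_Ay=0$, and $y=0$.
\end{proof}

\begin{theorem}\label{thm:generator}
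Let $R\to R'$ be a conservative map of commutative rings and let $\Mscr\in\PrL_R$ be dualizable. If $\Mscr_{R'}$ has a generator, then so does $\Mscr$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(d), it suffices to show that $\Mscr$ is compactly generated. The ring $R'$ is the filtered colimit of the algebras $R\otimes_{R_0}R_0'$, where $R_0\to R_0'$ runs through the restrictions to finitely generated subrings. By Lemma~\ref{lem:spread}, $\Mscr\otimes_{R_0}R_0'$ has a generator for one of them. We apply Proposition~\ref{prop:pointwise} to $\Mscr$ as an $R_0$-linear category.

Let $\pfr\in\Spec R_0$. There is an extension $\ell/\kappa(\pfr)$ such that $\Mscr\otimes_{R_0}\ell$ has a generator. This is clear if $\pfr$ lifts to $R_0'$. Otherwise $\kappa(\pfr)\otimes_{R_0}R'=0$, so $\Mscr\otimes_{R_0}\kappa(\pfr)=0$ by conservativity. In positive residue characteristic there is nothing more to check.

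In characteristic zero, let $A=(R_0)_\pfr^\odd\otimes_{\kappa(\pfr)}\ell\we\ell\oplus H_\ell$. The augmentation $A\to\ell$ is conservative. The Harrison complex identifies $\LL_{\ell/A}$ with the cofree Lie coalgebra on $H_\ell[1]$, which lies in positive even degrees. So the minimal semifree model of $\ell$ over $A$ has only variables of positive even degree. It is the filtered union of sub-cdgas $A[u_1,\ldots,u_m]$ with $du_j\in A[u_1,\ldots,u_{j-1}]$. By Lemma~\ref{lem:spread}, $\Mscr$ acquires a generator over one of these. Adjoining $u_j$ is a base change of $\Lambda\to\QQ$, with $n=|u_j|-1$. Applying Theorem~\ref{thm:odd} $m$ times shows that $\Mscr\otimes_{R_0}A$ has a generator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Combine Proposition~\ref{prop:reduction} and Theorem~\ref{thm:generator}.
\end{proof}

\section{The obstruction in characteristic zero}\label{sec:obs}

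We turn to the necessity of condition (ii) in Theorem~\ref{thm:all}.

\subsection{A category of towers}

\begin{construction}
Let $A$ be an $\EE_\infty$-ring and let $\eta\colon A\to V$ be a map to a perfect module. An {\bf $\eta$-tower} $X$ consists of $A$-modules $X_0,F_0X,F_1X,\ldots$ and maps
$$\mu_m\colon V\otimes F_mX\to X_m\quad(m\geq0),\qquad\text{where}\quad X_{m+1}=\cofib\big(F_mX\xrightarrow{\mu_m\eta}X_m\big).$$
Formally, let $\Escr_0=\Dscr(A)$, and let $\Escr_{m+1}$ be the category of triples $(X\in\Escr_m,F_mX,\mu_m)$. Towers are the objects of $\Escr=\lim\Escr_m$. Let $\Mscr(\eta)\subseteq\Escr$ be the kernel of $X\mapsto\colim_mX_m$. All of these categories are built by limits in $\PrL_A$, so their formation commutes with base change.
\end{construction}

\begin{lemma}\label{lem:towers}
If $\eta$ has a retraction, then $\Mscr(\eta)$ is compactly generated, and it is nonzero if $A\neq0$. Moreover, for each compact $X\in\Mscr(\eta)$, the modules $X_m$ are perfect and vanish for large $m$.
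\end{lemma}

\begin{proof}
Mapping spectra are computed by
\begin{equation}\label{eq:maps}
\Map_{\Escr_{m+1}}(X,Y)\we\Map_{\Escr_m}(X,Y)\times_{\Map(V\otimes F_mX,Y_m)}\Map(F_mX,F_mY).
\end{equation}
Call $X$ finite if $X_0$ and all $F_mX$ are perfect and almost all $F_mX$ vanish. By~\eqref{eq:maps}, finite towers are compact in $\Escr$.

Let $Y\in\Mscr(\eta)$ be nonzero. Then $Y$ receives a nonzero map $f$ from a finite tower $X$. Indeed, look at the first nonzero term of $Y_0,F_0Y,F_1Y,\ldots$, and let $X$ have a suitable shift of $A$ in that position and zero in the others.

The sequence $X_m$ is eventually constant and perfect, while $\colim Y_m=0$. So we can choose $m$ such that $F_jX=0$ for $j\geq m$ and $f_m\colon X_m\to Y_m$ is null. Define a finite tower $X'$ agreeing with $X$ in $\Escr_m$ as follows. Set $F_mX'=X_m$, let $\mu_m$ be induced by the retraction, and set $F_jX'=0$ for $j>m$. Then $X'_j=0$ for $j>m$, so $X'\in\Mscr(\eta)$.

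Since $f_m$ is null,~\eqref{eq:maps} shows that the image of $f$ in $\Escr_m$, which is nonzero, extends to a map $X'\to Y$. Thus the finite towers with $X_j=0$ for large $j$ generate $\Mscr(\eta)$. The claim about compact objects follows. Taking $m=0$ and $X_0=A$ in the construction of $X'$ gives a nonzero object.
\end{proof}

Now let $k$ be a field of characteristic zero, and let $A=k\oplus H$ with $H$ in positive odd degrees. Choose a homogeneous basis $(\epsilon_j)$ of $H$, with degrees $n_j$. Given a nonempty finite set $J$ of indices and $i\in J$, put
$$V_i=\cofib\Big(A[n_i]\xrightarrow{(\epsilon_j)_j}\bigoplus_{j\in J,\ n_j=n_i}A\Big).$$
Let $\eta_J\colon A\to V=\bigoplus_{i\in J}V_i$ be the map whose $i$th component comes from the summand $j=i$.

A {\bf monic relation} in an $A$-algebra $B$ is an equation $\sum v_j\epsilon_j=0$ in $\pi_*B$, among finitely many $\epsilon_j$ of one degree, with $v_j\in\pi_0B$ and some $v_i=1$. If its indices lie in $J$, then $\eta_J$ has a retraction over $B$. This retraction is given by the $v_j$ on $V_i$ and by zero on the other summands.

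\begin{proposition}\label{prop:nocompact}
The category $\Mscr(\eta_J)$ is dualizable and nonzero, and $\Mscr(\eta_J)^\omega=0$.
\end{proposition}

\begin{proof}
The map $A\to k$ is descendable, and $\eta_J$ has a retraction over $k$. By Lemma~\ref{lem:towers} and Theorem~\ref{thm:mathew}, $\Mscr(\eta_J)$ is dualizable and nonzero. For the same reason, a compact object $X$ has all $X_m$ perfect and almost all zero. If $X\neq0$, let $W=X_m$ be its last nonzero term. Then $F_mX\we W$, and $\mu_m$ is a retraction of $\eta_J\otimes W$. This gives endomorphisms $c_{ij}$ of $W$ with
$$\sum_j\epsilon_jc_{ij}=0\quad\text{for each $i\in J$},\qquad\sum_ic_{ii}=\id_W.$$

Take a minimal model $W=A\otimes_kU$ with differential $\sum_j\epsilon_j\otimes\xi_j$. Here $U$ is a finite-dimensional graded vector space and each $\xi_j\in\End(U)$ has even degree. Let $\bar c_{ij}\in\End(U)$ be the reduction of $c_{ij}$ modulo $H$. Because $H^2=0$, the first equation says that there is an $h_i\in\End(U)$ of even degree $n_i+1$ with
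$$\sum_j\epsilon_j\otimes\bar c_{ij}=\sum_j\epsilon_j\otimes(\xi_jh_i-h_i\xi_j).$$
Therefore $\id_U=\sum_i(\xi_ih_i-h_i\xi_i)$. Taking the ordinary trace gives $\dim U=0$ in $k$. So $W=0$, a contradiction.
\end{proof}

\subsection{From the cotangent complex to relations}

Let $R\to R'$ be a ring map and let $\pfr$ be a prime of $R$ whose residue field $k$ has characteristic zero. We set
$$A=R_\pfr^\odd=R_\pfr\langle E\rangle\we k\oplus H,\qquad C=A\otimes_RR'=R'_\pfr\langle E\rangle.$$
Thus $\Spec\pi_0C$ is the fiber of $\Spec R'$ over $\pfr$.

\begin{lemma}\label{lem:relation}
Suppose that $R\to R'$ is not odd-injective at a prime $\qfr$ over $\pfr$. Then a monic relation holds in a cdga
$$C'=C[1/a]\langle e_1,\ldots,e_r\rangle,$$
obtained by inverting an element $a\in R'$ and successively adjoining odd variables, such that $\qfr\in\Spec\pi_0C'$.
\end{lemma}

\begin{proof}
Let $\ell=\kappa(\qfr)$ and $A'=(R'_\qfr\langle E\rangle)^\odd$. By Lemma~\ref{lem:formal}, the map $A\to A'$ extends to a map of augmented $\ell$-algebras $A_\ell=A\otimes_k\ell\to A'$, and $A'\we\ell\oplus H'$.

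Suppose that the induced map $H_\ell\to H'$ on homotopy groups is injective. A linear retraction of it defines an algebra map $A'\to A_\ell$ whose restriction to $A_\ell$ is an equivalence. Hence $A_\ell\to A'$ has a retraction, and $R\to A_\ell$ factors through $R'$ compatibly with the maps to $\ell$. On the other hand, $\LL_{A/R}\otimes\ell$ has basis $E$, in odd degrees, and $\LL_{\ell/k}$ lies in degree zero. So $\pi_n(\LL_R\otimes\ell)\to\pi_n(\LL_{A_\ell}\otimes\ell)$ is injective for odd $n$. Then $R\to R'$ is odd-injective at $\qfr$, contrary to assumption.

Thus a monic relation holds in $A'$. Since $A'$ is a filtered colimit of cdgas of the stated form, it holds in one of them.
\end{proof}

\subsection{A noneffective descent datum}\label{sec:proofall}

\begin{theorem}\label{thm:necessary}
Let $\pfr$ be a prime of residue characteristic zero in the image of $\Spec R'\to\Spec R$. Suppose that $R\to R'$ is odd-injective at no prime over $\pfr$. Then there is a nonzero dualizable $\Mscr\in\PrL_R$ such that $\Mscr^\omega=0$ and $\Mscr_{R'}$ is compactly generated.
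\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:relation} at every point of $\Spec\pi_0C$. Each resulting $\Spec\pi_0C'$ is a constructible subset $\{a\neq0,\ b_1=\cdots=b_t=0\}$, where the $b_j\in R'$ are numerators of those $de_i$ which have degree zero. By compactness of the constructible topology, finitely many of these subsets cover.

Let $J$ contain the indices of the corresponding finitely many monic relations. Regard $\Mscr=\Mscr(\eta_J)$ as an $R$-linear category. By Proposition~\ref{prop:nocompact}, we need only show that $\Mscr_{R'}=\Mscr\otimes_AC$ is compactly generated.

Let $\Nscr=\overline{\Mscr\otimes_AC}$, and suppose that $\Nscr\neq0$. By Lemmas~\ref{lem:towers} and~\ref{lem:basic}(b), $\Nscr_{C'}$ is compactly generated for each of the chosen $C'$. Let $\Sigma$ be the finite set of all the elements $a$ and $b_j$ occurring in the cover. Choose $\Sigma_0\subseteq\Sigma$ maximal such that $\Nscr_K\neq0$, where $K$ is the Koszul algebra over $C$ on $\Sigma_0$. The other elements of $\Sigma$ act invertibly on $\Nscr_K$. So $\Nscr_K\we\Nscr_{K'}$, where $K'$ is obtained from $K$ by inverting them. By Lemma~\ref{lem:basic}(c), $(\Nscr_{K'})^\omega=0$.

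As $K'\neq0$, the set $\Spec\pi_0K'$ meets one of the chosen $\Spec\pi_0C'$. For this $C'$ we have $a\notin\Sigma_0$ and all $b_j\in\Sigma_0$. Thus
$$K''=K'\otimes_CC'=K'\langle e_1,\ldots,e_r\rangle$$
is perfect over $K'$, and $(\Nscr_{K''})^\omega=0$.

Each class $de_i$ is nilpotent in $\pi_*K'\langle e_1,\ldots,e_{i-1}\rangle$. In degree zero it vanishes. In positive degrees, every element of an exterior algebra on odd variables is nilpotent. The cofiber of a nilpotent class on a nonzero object is nonzero, so $\Nscr_{K''}\neq0$. But $\Nscr_{K''}$ is a base change of $\Nscr_{C'}$, hence compactly generated. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Proposition~\ref{prop:reduction}, condition (i) is necessary. Assume (i), so that $\Spec R'\to\Spec R$ is surjective. By Theorems~\ref{thm:sufficient} and~\ref{thm:necessary}, condition (4) of that proposition is then equivalent to (ii).
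\end{proof}

\section{Examples}\label{sec:ex}

We finish by computing condition (ii) in some cases, which will prove Corollary~\ref{cor:main}.

\subsection{Flat covers}

For noetherian $R'$, compare the next result with the work of Avramov--Foxby--Halperin~\cite{afh} on homotopy Lie algebras.

\begin{proposition}\label{prop:tor}
If $R'$ has finite Tor-dimension over $R$, then $R\to R'$ is odd-injective at every prime of residue characteristic zero.
\end{proposition}

\begin{proof}
Otherwise, take $C'$ and a monic relation with $v_i=1$ from Lemma~\ref{lem:relation}. Map $A$ to $A_1=k\oplus k\epsilon_i$ by killing the other basis elements. Then $\epsilon_i$ vanishes in the nonzero algebra $B=C'\otimes_AA_1$. Since $A_1$ is the free $k$-algebra on $\epsilon_i$, we get $C'\otimes_Ak\we B\otimes_{A_1}k\we B[u]$, a polynomial algebra on a class of degree $n_i+1$. This is unbounded. However, $C'\otimes_Ak$ is perfect over $R'[1/a]\otimes_Rk$, which is bounded.
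\end{proof}

Together with Theorem~\ref{thm:all}, this proves Corollary~\ref{cor:main}(a).

\begin{remark}\label{rem:bc}
Suppose that $\ShCat$ descends along $R\to R'$, and let $S$ be any $R$-algebra. Taking modules over $\Perf(S)$ in the symmetric monoidal equivalence $\Cat_R\we\lim_\Delta\Cat_{R^\bullet}$ shows that $\ShCat$ descends along $S\to S\otimes_RR'$. So do $\ShFilt_P$ and $\ShSod_P$, since full faithfulness and admissibility can be tested $R$-linearly. Every fppf ring map is a base change of one between noetherian rings. We thus recover the fppf descent theorem of~\cite{ae}.
\end{remark}

\subsection{Blowups and other $h$-covers}

Let $\pfr$ be a prime of a noetherian ring $R$ whose residue field $k$ has characteristic zero. Since $\LL_k$ lies in degree zero,
\begin{equation}\label{eq:jz}
\pi_{n+1}\LL_{k/R}\cong\pi_n(\LL_R\otimes k)\qquad\text{for $n\geq1$.}
\end{equation}
By the regularity criterion of Andr\'e and Quillen~\cite{andre}, these groups all vanish if $R_\pfr$ is regular, and the group with $n=1$ is nonzero otherwise.

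\begin{proof}[Proof of Corollary~\ref{cor:main}(b) and (c)]
Every $h$-cover of $R$ is descendable, so Theorem~\ref{thm:gen} gives (c). If $R\otimes\QQ$ is regular, then (ii) holds for every map that is surjective on spectra. This is one direction of (b).

Conversely, suppose that $R_\pfr$ is singular of residue characteristic zero. Let $R'$ be the product of $R/\pfr$ and the coordinate rings of finitely many affine charts covering the blowup along $\pfr$. This is an $h$-cover. Let $\qfr$ lie over $\pfr$ and put $\ell=\kappa(\qfr)$. The ideal $\pfr R'_\qfr$ is zero or is generated by a nonzerodivisor. So $\pi_2(\LL_{(R'_\qfr/\pfr)/R'}\otimes\ell)=0$. By naturality of the boundary map~\eqref{eq:jz}, the map $\pi_1(\LL_R\otimes\ell)\to\pi_1(\LL_{R'}\otimes\ell)$ factors through this group. Its source is nonzero, so (ii) fails.
\end{proof}

\begin{example}
For nonempty $P$, the prestack $\ShSod_P$ does not descend along any of
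$$\CC[t]/(t^2)\to\CC,\qquad\CC[t^2,t^3]\to\CC[t],\qquad\CC[x^2,xy,y^2]\to\CC[x,y],$$
because each source is singular and each target is regular. The last map is even split as a map of modules. By contrast, $\ShSod_P^\gen$ descends along all three, and $\ShSod_P$ descends along their analogues over any field of positive characteristic.
\end{example}

\subsection{Deformations}

Theorem~\ref{thm:generator} also applies to presentable categories that are not known in advance to be dualizable.

\begin{corollary}
Let $J$ be a nilpotent ideal of a commutative ring $R$ and let $\Mscr\in\PrL_R$. If $\Mscr_{R/J}$ has a generator, then so does $\Mscr$.
\end{corollary}

\begin{proof}
The map $R\to R/J$ is descendable, since $R$ is a finite extension of $R/J$-modules. Hence $\Mscr$ is dualizable by Theorem~\ref{thm:mathew}, and Theorem~\ref{thm:generator} applies.
\end{proof}

\end{document}
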